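\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\At}{\mathrm{At}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Pseudoeffective exterior powers of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ such that $\bigwedge^rT_X$ is pseudoeffective, or only almost nef. We prove a structure theorem for the rational quotient of $X$, and we determine exactly which varieties arise as its base when $\bigwedge^rT_X$ is almost nef, and when $\bigwedge^{n-1}T_X$ is pseudoeffective. We also show that for every $2\le r\le n-1$, a rationally connected variety with pseudoeffective $\bigwedge^rT_X$ need not have big anticanonical divisor.
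\end{abstract}

\section{Introduction}

A vector bundle can be positive at a general point of a variety without being positive everywhere. Two standard notions express this. A bundle $E$ on a projective manifold $X$ is \emph{pseudoeffective} if there is an ample line bundle $H$ such that $S^jE\otimes H$ is generically globally generated for all $j\ge0$. It is \emph{almost nef} \cite{DPS01} if it is nef on every curve not contained in a certain countable union of proper subvarieties. Nef bundles are pseudoeffective, and pseudoeffective bundles are almost nef.

For the tangent bundle, much of the structure theory of Demailly, Peternell and Schneider \cite{DPS94} survives when nefness is weakened in this way. The following result is due to Hosono, Iwai and Matsumura in the pseudoeffective case, and to Iwai in general.

\begin{theorem}[\cite{HIM,Iwai}]\label{theo-known}
Let $X$ be a smooth projective variety with almost nef tangent bundle. Then there is a smooth morphism with rationally connected fibres from $X$ onto an \'etale quotient of an abelian variety.
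\end{theorem}

It has since been extended to singular and to K\"ahler varieties \cite{IMZ,MZ}; we refer to \cite{Mat22} for a survey of this circle of problems.

The exterior powers $\bigwedge^rT_X$, for $1\le r\le n-1$ and $n=\dim X$, are well understood when they are nef. Gachet \cite[Theorem 1.2]{Gachet} proved that a rationally connected manifold with nef $\bigwedge^{n-1}T_X$ is Fano. Building on this, Watanabe \cite[Theorem 1.3]{Wat} showed that if $\bigwedge^rT_X$ is nef, then an \'etale cover of $X$ is a locally trivial fibration in Fano manifolds over an abelian variety. To our knowledge, no counterpart was known under the two weaker assumptions for $1<r<n$. Two questions present themselves.

\medskip
\noindent{\bf Question 1.} Suppose that $\bigwedge^rT_X$ is pseudoeffective, or almost nef. What is the structure of the rational quotient of $X$?

\medskip
\noindent{\bf Question 2.} Suppose that $\bigwedge^rT_X$ is pseudoeffective and that $X$ is rationally connected. Is $-K_X$ big?
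\medskip

We write $m(X)$ for the dimension of the base of the rational quotient, or MRC fibration, of $X$. The answer to the first question depends on how $m(X)$ compares with $r$.

\begin{theorem}\label{theo-structure}
Let $X$ be a smooth projective variety of dimension $n$, and let $1\le r\le n-1$. Suppose that $\bigwedge^rT_X$ is almost nef (resp.\ pseudoeffective) and that $m(X)\ge r$. Then there is a smooth morphism $f:X\to Y$ with rationally connected fibres onto a projective manifold with $K_Y\equiv0$. Moreover:
\begin{enumerate}
\item if $m(X)>r$, then $Y$ is an \'etale quotient of an abelian variety, and $T_X$ itself is almost nef (resp.\ pseudoeffective);
\item if $m(X)=r$, then $T_{X/Y}\otimes f^*\Omega_Y$ is almost nef (resp.\ pseudoeffective).
\end{enumerate}
Conversely, each of these two descriptions implies that $\bigwedge^rT_X$ is almost nef.
\end{theorem}

There is no other restriction on the base. In contrast with the nef case, it can be a Calabi--Yau manifold, or a variety of general type.

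\begin{theorem}\label{theo-bases}
Let $1\le r\le n-1$, and let $B$ be a non-uniruled projective manifold of dimension $m\le n$. Then $B$ is birational to the base of the rational quotient of a smooth projective $n$-fold $X$ with almost nef $\bigwedge^rT_X$ if and only if one of the following holds:
\begin{enumerate}
\item $m<r$;
\item $m=r$, and $B$ is birational to a projective manifold with numerically trivial canonical class;
\item $m>r$, and $B$ is birational to an \'etale quotient of an abelian variety.
\end{enumerate}
In the first and third cases, $\bigwedge^rT_X$ can be chosen pseudoeffective. For $0<m<r$, there are pseudoeffective examples whose rational quotient is not represented by a smooth morphism.
\end{theorem}

The second case is where the two positivity notions differ. For the last exterior power before $-K_X$, pseudoeffectivity rules out all the new bases.

\begin{theorem}\label{theo-n-1}
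Let $X$ be a smooth projective variety of dimension $n\ge2$ such that $\bigwedge^{n-1}T_X$ is pseudoeffective. Then either $m(X)\le n-2$, or $T_X$ is pseudoeffective.
\end{theorem}

\begin{corollary}\label{cor-differ}
In every dimension $n\ge3$, there is a smooth projective variety $X$ such that $\bigwedge^{n-1}T_X$ is almost nef but not pseudoeffective.
\end{corollary}

For $r=1$, Question 2 is a problem of Matsumura \cite{Mat23}, \cite[Problem 1.3(2)]{MZ}. We answer it in the negative for all other values of $r$. Thus the theorem of Gachet and Watanabe has no pseudoeffective analogue for $r\ge 2$.

\begin{theorem}\label{theo-notbig}
In every dimension $n\ge3$, there is a smooth projective rational variety $X$ such that $\bigwedge^rT_X$ is pseudoeffective for all $2\le r\le n$, and $-K_X$ is not big.
\end{theorem}

Two points are not settled here. One is Question 2 for $r=1$. The other is whether, in case 2 of Theorem \ref{theo-structure} with $2\le r\le n-2$, the pseudoeffectivity of $\bigwedge^rT_X$ forces $Y$ to be covered by an abelian variety.

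The proof of Theorem \ref{theo-structure} follows the strategy of \cite{HIM,Iwai}, once one observes that it only needs the positivity of $\bigwedge^{m(X)}T_X$. Theorem \ref{theo-n-1} is more delicate since, by Corollary \ref{cor-differ}, it cannot be proved by testing on very general curves of $X$. There $X$ is a $\P^1$-bundle over $Y$. We construct a rational section of it, take leading terms of symmetric tensors along this section, and deduce that the Atiyah extension of its normal bundle splits. The main input is the theorem of H\"oring and Peternell \cite{HP} on cotangent bundles of Calabi--Yau and hyperk\"ahler manifolds.

\bigskip
\noindent{\bf Conventions.} We work over $\C$. We write $\P(E)$ for the space of rank one quotients of $E$. By \cite[Proposition 2.4]{Mat23}, a bundle $E$ is pseudoeffective if and only if the non-nef locus of $\O_{\P(E)}(1)$ does not dominate the base; this is stronger than the pseudoeffectivity of $\O_{\P(E)}(1)$. The non-nef locus of a pseudoeffective divisor $L$ is a countable union of proper subvarieties, and if it contains a prime divisor $D$, then $L-cD$ is pseudoeffective for some $c>0$ \cite[Chapter III]{Nak}. The Atiyah extension \cite{Atiyah} of a line bundle $N$ on $Y$ is denoted by
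$$0\to\O_Y\to\At(N)\to T_Y\to0.$$
Its class is a fixed non-zero multiple of $c_1(N)\in H^1(Y,\Omega_Y)$.

\section{First lemmas}

In this section and the next, the word \emph{positive} means either ``almost nef'' throughout, or ``pseudoeffective'' throughout. We begin with some standard facts.

\begin{lemma}\label{lem-standard}
Let $E$ and $F$ be vector bundles on a projective manifold.
\begin{enumerate}
\item If $E$ is positive and $E\to F$ is generically surjective, then $F$ is positive.
\item If $E$ and $F$ are positive, then so is $E\otimes F$.
\item If $S^kE$ is positive for some $k\ge1$, then so is $E$.
\item An extension of almost nef bundles is almost nef.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost nef bundles, these follow from the same properties of nef bundles on curves. Consider the pseudoeffective case, where the first item is clear.

If $E$ has rank $e$, a Schur power $S^\lambda E$ is a direct summand of $S^{\lambda_1}E\otimes\cdots\otimes S^{\lambda_e}E$. So if $E$ is pseudoeffective, $S^\lambda E\otimes H^{e}$ is generically globally generated for all $\lambda$. The second item now follows from $S^j(E\otimes F)=\bigoplus_{|\lambda|=j}S^\lambda E\otimes S^\lambda F$. For the third item, write $j=kq+t$ with $0\le t<k$, and use the surjection $S^q(S^kE)\otimes S^tE\to S^jE$.
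\end{proof}

The next lemma is an instance of the dominance principle for Schur powers, see \cite{LN} for ample and nef bundles.

\begin{lemma}\label{lem-higher}
If $\bigwedge^rE$ is positive, then $\bigwedge^sE$ is positive for $r\le s\le\mathrm{rk}\,E$.
\end{lemma}

\begin{proof}
By Pieri's rule, the functor $S^\lambda$ occurs in $\bigwedge^{\mu_1}\otimes\cdots\otimes\bigwedge^{\mu_k}$ if and only if the conjugate partition $\lambda'$ dominates $\mu$. The partition with $r$ parts equal to $s$ dominates the one with $s$ parts equal to $r$. Hence every constituent of $(\bigwedge^sE)^{\otimes r}$ occurs in $(\bigwedge^rE)^{\otimes s}$. In particular, $S^r(\bigwedge^sE)$ is a quotient of $(\bigwedge^rE)^{\otimes s}\otimes\O^{\oplus k}$ for some $k$, and Lemma \ref{lem-standard} applies.
\end{proof}

\begin{lemma}\label{lem-surjective}
Let $E$ be an almost nef bundle and let $L$ be a pseudoeffective line bundle on a projective manifold $X$. If $\varphi:E\to L^{-1}$ is non-zero, then $\varphi$ is surjective and $L\equiv0$.
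\end{lemma}

\begin{proof}
Write the image of $\varphi$ as $\mathcal I\otimes L^{-1}$. Let $\mu:\tilde X\to X$ be a resolution with $\mathcal I\cdot\O_{\tilde X}=\O_{\tilde X}(-D)$. The line bundle $\mu^*L^{-1}(-D)$ is a quotient of $\mu^*E$, so it is almost nef, hence pseudoeffective by \cite[Theorem 0.2]{BDPP}. Adding $\mu^*L$, we see that $-D$ is pseudoeffective. So $D=0$ and $\mathcal I=\O_X$. Now both $L$ and $L^{-1}$ are pseudoeffective, so $L\equiv0$.
\end{proof}

\begin{lemma}\label{lem-fibre}
Let $f:X\to Y$ be a smooth morphism of projective manifolds with connected fibres, and let $d=\dim Y$. Suppose that $\bigwedge^rT_X$ is positive.
\begin{enumerate}
\item If $r\le d$, then $\bigwedge^rT_Y$ is almost nef.
\item If $r>d$, then $\bigwedge^{r-d}T_F$ is positive for a very general fibre $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma_i\subsetneq X$ be countably many subvarieties that contain all curves on which $\bigwedge^rT_X$ is not nef. The set $\Sigma'_i=\{y\mid f^{-1}(y)\subset\Sigma_i\}$ is a proper closed subset of $Y$. If a curve $C$ lies in no $\Sigma'_i$, then the irreducible variety $f^{-1}(C)$ lies in no $\Sigma_i$. So $C$ is dominated by a curve on which $\bigwedge^rT_X$, and hence its quotient $f^*\bigwedge^rT_Y$, is nef. This proves the first item.

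Positivity is preserved by restriction to a very general fibre. As $F$ has trivial normal bundle of rank $d$, there is a surjection $\bigwedge^rT_X|_F\to\bigwedge^{r-d}T_F$, which proves the second item.
\end{proof}

\section{Studying the rational quotient}

\begin{proposition}\label{prop-smooth}
Let $X$ be a projective manifold with $m=m(X)\ge1$, such that $\bigwedge^mT_X$ is almost nef. Then there is a smooth morphism $f:X\to Y$ with rationally connected fibres onto a projective manifold of dimension $m$ with $K_Y\equiv0$.
\end{proposition}

\begin{proof}
Let $X\dashrightarrow Z$ be the rational quotient, with $Z$ smooth and projective. It is almost holomorphic \cite[IV.5]{Kol}, and $K_Z$ is pseudoeffective by \cite{GHS} and \cite[Corollary 0.3]{BDPP}. Resolve it by $\mu:\tilde X\to X$ and $g:\tilde X\to Z$, and set $L=\O_X(\mu_*g^*K_Z)$. This line bundle is pseudoeffective. Pulling back $m$-forms gives a non-zero map $\omega:L\to\Omega_X^m$, first outside a subset of codimension two, then on all of $X$.

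By Lemma \ref{lem-surjective}, applied to the dual map, $\omega$ vanishes nowhere and $L\equiv0$. The twisted form $\omega$ is decomposable at a general point, hence at every point. So its kernel is a subbundle of $T_X$ of corank $m$. It is a regular foliation, whose general leaf is a fibre of the rational quotient.

By \cite[Corollary 2.11]{Hor}, a regular foliation with a compact rationally connected leaf is the relative tangent bundle of a smooth fibration $f:X\to Y$ onto a projective manifold. All fibres of $f$ are rationally connected by \cite[IV.3.11]{Kol}. Finally $f^*K_Y=L$, so $K_Y\equiv0$.
\end{proof}

\begin{lemma}\label{lem-contract}
Let $f:X\to Y$ be a smooth morphism onto an \'etale quotient of an abelian variety, with $\dim Y\ge r$. If $\bigwedge^rT_X$ is positive, then so is $T_X$.
\end{lemma}

\begin{proof}
The bundle $\Omega_Y^{r-1}$ is nef. By Lemma \ref{lem-standard}, it suffices to show that the contraction
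$$\textstyle\bigwedge^rT_X\otimes f^*\Omega_Y^{r-1}\to T_X$$
is surjective. Let $v\in T_{X,x}$. Since $\dim Y\ge r$, there are linearly independent covectors $\alpha_1,\ldots,\alpha_{r-1}$ in $(f^*\Omega_Y)_x$ vanishing on $v$. Choose tangent vectors $w_j$ with $\alpha_i(w_j)=\delta_{ij}$. The contraction of $v\wedge w_1\wedge\cdots\wedge w_{r-1}$ with $\alpha_1\wedge\cdots\wedge\alpha_{r-1}$ is $\pm v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-structure}]
Let $m=m(X)$. By Lemma \ref{lem-higher}, $\bigwedge^mT_X$ is almost nef, so Proposition \ref{prop-smooth} provides $f:X\to Y$.

Suppose that $m>r$. By Lemmas \ref{lem-fibre} and \ref{lem-higher}, the bundle $\bigwedge^{m-1}T_Y$ is almost nef. As in \cite[Section 3]{Gachet}, we view it as the twisted cotangent bundle $\Omega_Y(-K_Y)$. Since $K_Y\equiv0$, the bundle $\Omega_Y$ is almost nef, and so is $T_Y=\Omega_Y^{m-1}(-K_Y)$. As $Y$ is not uniruled, it is an \'etale quotient of an abelian variety by Theorem \ref{theo-known}. By Lemma \ref{lem-contract}, $T_X$ is positive. The converse follows from Lemma \ref{lem-higher}.

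Suppose now that $m=r$. Set $Q=f^*\O_Y(-K_Y)$ and $G=T_{X/Y}\otimes f^*\Omega_Y$. The relative tangent sequence gives a filtration of $\bigwedge^rT_X$ whose graded pieces, starting from the top quotient, are
$$\textstyle\bigwedge^iT_{X/Y}\otimes f^*\bigwedge^{r-i}T_Y\simeq\bigwedge^iT_{X/Y}\otimes f^*\Omega_Y^i\otimes Q,\qquad i\ge0.$$
In particular, $\bigwedge^rT_X$ has a quotient $W$ that fits in an exact sequence
$$0\to G\otimes Q\to W\to Q\to0.$$
The bundle $\bigwedge^2W$ is positive and surjects onto $G\otimes Q^2$. As $Q\equiv0$, the bundle $G$ is positive. Conversely, the $i$-th graded piece is a direct summand of $S^iG\otimes Q$. So if $G$ is almost nef, then $\bigwedge^rT_X$ is almost nef by Lemma \ref{lem-standard}.
\end{proof}

\section{Results on $\bigwedge^{n-1}T_X$}

The heart of Theorem \ref{theo-n-1} is the following statement.

\begin{proposition}\label{prop-cy}
Let $Y$ be a simply connected projective manifold of dimension $m\ge2$ that is Calabi--Yau with holonomy $\mathrm{SU}(m)$, or irreducible hyperk\"ahler. Let $f:X\to Y$ be a smooth projective morphism with fibres $\P^1$. Then $\bigwedge^mT_X$ is not pseudoeffective.
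\end{proposition}

We keep this notation until the proposition is proved, and use two properties of $Y$. First, $S^i\Omega_Y$ is slope stable of degree zero for every polarization, since it comes from an irreducible representation of the holonomy group of a Ricci-flat metric \cite{Bea}. Second, $\O_{\P(\Omega_Y)}(1)$ is not pseudoeffective \cite[Theorem 1.6]{HP}. Hence, for every line bundle $M$ on $Y$,
\begin{equation}\tag{$\ast$}\label{eq-vanish}
H^0(Y,S^i\Omega_Y\otimes M)=0\quad\text{for }i\gg0.
\end{equation}

\subsection{A splitting criterion}

\begin{lemma}\label{lem-split}
Let $0\to\Omega_Y\to E\xrightarrow{\tau}\O_Y\to0$ be an exact sequence. If the tautological class $\xi$ of $\P(E)$ is pseudoeffective, then the sequence splits.
\end{lemma}

\begin{proof}
The bundle $S^jE$ has a filtration with graded pieces $\O_Y,\Omega_Y,\ldots,S^j\Omega_Y$, the first one being the quotient given by $\tau$. By \eqref{eq-vanish}, $h^0(Y,S^jE\otimes M)$ is bounded independently of $j$, for each line bundle $M$. In other words, $\xi$ has numerical dimension $\kappa_\sigma(\xi)=0$. By \cite[V.1.12]{Nak}, it is then numerically equivalent to the negative part of its divisorial Zariski decomposition:
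$$\xi\equiv\sum_kc_k\Gamma_k,$$
with prime divisors $\Gamma_k$ and real numbers $c_k>0$. Each $\Gamma_k$ is defined by a non-zero section $\gamma_k$ of some $S^{d_k}E\otimes M_k$, and we have $\sum c_kd_k=1$ and $\sum c_kM_k\equiv0$.

Fix a polarization $H$. The first non-zero graded component of $\gamma_k$ is a section of $S^{e_k}\Omega_Y\otimes M_k$, for some $e_k\ge0$. By semistability, $M_k\cdot H^{m-1}\ge0$ for all $k$, so all these degrees vanish. For $e>0$, the bundle $S^e\Omega_Y$ is stable of rank at least two, so $e_k=0$. Thus $M_k$ is trivial, and $\tau^{d_k}(\gamma_k)$ is a non-zero constant.

Choose $k$ with $d_k>0$. Contracting $\gamma_k$ with $\tau^{d_k-1}$ gives a section of $E$ whose image by $\tau$ is a non-zero constant.
\end{proof}

\subsection{A rational section}

By a \emph{rational section} of $f$, we mean a prime divisor $D\subset X$ that is birational onto $Y$. It is a section over an open set $Y^0$ whose complement has codimension at least two. Hence the restriction to $D$ of a line bundle $A$ on $X$ determines a line bundle $A_D$ on $Y$. We call $N=\O_X(D)_D\simeq(T_{X/Y})_D$ the normal bundle of $D$. The next argument is in the spirit of Nakayama's study of rank two bundles \cite[IV.4]{Nak}.

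\begin{lemma}\label{lem-section}
Suppose that $T_{X/Y}$ is pseudoeffective. Then $f$ has a rational section whose normal bundle $N$ is trivial, or satisfies $N\cdot H^{m-1}<0$ for some polarization $H$.
\end{lemma}

\begin{proof}
Fix a very ample divisor $H$. It is enough to find a rational section with $N\cdot H^{m-1}\le0$. Indeed, if $N\equiv0$, then $N$ is trivial since $Y$ is simply connected. If $N\not\equiv0$ and $N\cdot H^{m-1}=0$, then $N^2\cdot H^{m-2}<0$ by the Hodge index theorem, and we replace $H$ by $H+\varepsilon N$ for a small rational $\varepsilon>0$.

Let $\mathbf B$ be the non-nef locus of $T_{X/Y}$. Suppose first that no component of $\mathbf B$ dominates $Y$. After a generically finite base change $Y'\to Y$ with $Y'$ smooth, $X$ becomes $\P(V)$ for a rank two bundle $V$ with trivial determinant, and $T_{X/Y}$ becomes $\O_{\P(V)}(2)$. The non-nef locus of the latter lies in the preimage of $\mathbf B$, so $V$ is pseudoeffective. A pseudoeffective bundle with $c_1=0$ is numerically flat \cite[Theorem 1.2]{HIM}. So $f_*T_{X/Y}$, which pulls back to $S^2V$, is numerically flat. As $Y$ is simply connected, it is trivial by \cite[Theorem 1.18]{DPS94}. Hence $X\subset Y\times\P^2$ is a complete family of smooth conics. Such a family is constant, so $X\simeq Y\times\P^1$, and a constant section will do.

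Suppose now that some component of $\mathbf B$ dominates $Y$. Every such component is a prime divisor. Let $C$ be a very general complete intersection curve of members of $|H|$, and let $X_C=f^{-1}(C)$. By Bertini's theorem, each dominant component of $\mathbf B$ meets the ruled surface $X_C$ in an integral curve.

If $T_{X/Y}$ is not nef on $X_C$, there is a section $\Gamma\subset X_C$ with $T_{X/Y}\cdot\Gamma=\Gamma^2<0$. It lies in a component $D$ of $\mathbf B$, which dominates $Y$ because $C$ is very general. Then $D\cap X_C=\Gamma$, so $D$ is a rational section with $N\cdot C<0$.

If $T_{X/Y}$ is nef on $X_C$, take any dominant component $D$ of $\mathbf B$. Let $d$ be its degree over $Y$, and let $\Gamma=D\cap X_C$. On $X_C$, the nef class $T_{X/Y}$ has square zero, and $T_{X/Y}-c\Gamma$ is pseudoeffective for some $c>0$. So $T_{X/Y}\cdot\Gamma=0$, whence $\Gamma\equiv\frac d2T_{X/Y}$ and $\Gamma^2=0$. Adjunction gives
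$$2p_a(\Gamma)-2=d\,(2g(C)-2),$$
so $\Gamma$ is smooth and \'etale over $C$ by the Hurwitz formula. Thus the normalization of $Y$ in the function field of $D$ is unramified in codimension one. By purity of the branch locus and simple connectedness, $d=1$. So $D$ is a rational section with $N\cdot C=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-n-1}}

\begin{proof}[Proof of Proposition \ref{prop-cy}]
Assume that $W=\bigwedge^mT_X$ is pseudoeffective. Since $K_Y$ is trivial, we have an exact sequence
$$0\to T_{X/Y}\otimes f^*\Omega_Y\to W\xrightarrow{\tau}\O_X\to0.$$
The kernel is a quotient of $\bigwedge^2W$, so it is pseudoeffective, and so is its determinant $T_{X/Y}^{\otimes m}$. Let $D$ and $N$ be given by Lemma \ref{lem-section}. We work over $Y^0$, which does not affect sections of vector bundles on $Y$.

Suppose that $N$ is trivial. For a fixed line bundle $A$ on $X$ and for all $j$, there is a non-zero section of $T_{X/Y}^{\otimes j}\otimes f^*S^j\Omega_Y\otimes A$. Its leading term along $D$ is a non-zero section of $S^j\Omega_Y\otimes A_D$, which contradicts \eqref{eq-vanish}.

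So $N\cdot H^{m-1}<0$. Consider the locally free subsheaf
$$\textstyle W_D=\bigwedge^mT_X(-\log D)\subset W,$$
which agrees with $W$ away from $D$. We have $T_X(-\log D)|_D\simeq\At(N)$, and this bundle has rank $m+1$ and trivial determinant. Therefore $W_D|_D\simeq E$, where $E=\At(N)^*$ is the extension of $\O_Y$ by $\Omega_Y$ given by $c_1(N)$.

Choose an ample line bundle $A$ such that $S^jW\otimes A$ is generically globally generated for all $j$. We can pick a section $\sigma_j$ of it whose image $\tau^j(\sigma_j)\in H^0(X,A)$ is non-zero. Let $v_j\in\mathbb Z$ be the order of $\sigma_j$ along $D$, as a rational section of $S^jW_D\otimes A$. Its leading term is a non-zero element of
\begin{equation}\tag{$\ast\ast$}\label{eq-leading}
H^0(Y,S^jE\otimes A_D\otimes N^{-v_j}).
\end{equation}

We claim that the sequence $(v_j)$ is bounded. On the one hand, $\tau$ is regular on $W_D$, so $v_j\le\mathrm{ord}_D\,\tau^j(\sigma_j)$, and non-zero sections of $A$ have bounded order along $D$. On the other hand, $S^jE$ is semistable of degree zero, so \eqref{eq-leading} gives
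$$(A_D-v_jN)\cdot H^{m-1}\ge0.$$
As $N\cdot H^{m-1}<0$, this bounds $v_j$ from below.

Hence there is a single line bundle $M$ such that $H^0(Y,S^jE\otimes M)\ne0$ for infinitely many $j$. So $\O_{\P(E)}(1)$ is pseudoeffective, and the extension $E$ splits by Lemma \ref{lem-split}. This means that $c_1(N)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-n-1}]
If $m(X)=n$, this is case 1 of Theorem \ref{theo-structure}. Suppose that $m(X)=n-1$, and let $f:X\to Y$ be the smooth morphism given by that theorem. Its fibres are projective lines. By Lemma \ref{lem-contract}, it suffices to prove that $Y$ is an \'etale quotient of an abelian variety.

If it is not, then by the Beauville--Bogomolov decomposition \cite{Bea} we may assume, after an \'etale base change, that $Y=Y_1\times Y_2$ with $Y_1$ as in Proposition \ref{prop-cy}. Let $X_1$ be a very general fibre of $X\to Y_2$. It is smooth over $Y_1$ with fibres $\P^1$, and $\bigwedge^{\dim Y_1}T_{X_1}$ is pseudoeffective by Lemma \ref{lem-fibre}. This contradicts Proposition \ref{prop-cy}.
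\end{proof}

\section{Examples}

\subsection{A general construction}\label{sec-construction}

Let $B$ be a projective manifold, let $A$ be a line bundle on it, and let $V=A^{\oplus k}$ with $k\ge1$. Let $p:X\to B$ be the $\P^k$-bundle obtained from the total space of $V$ by adding a hyperplane at infinity $D_\infty$.

Translations of the fibres of $V$ extend to $X$. They give a map $p^*V\to T_{X/B}$, which is an isomorphism away from $D_\infty$, and whose determinant vanishes to order $k+1$ along $D_\infty$. Hence
$$-K_X=p^*(kA-K_B)+(k+1)D_\infty.$$
Moreover, $X$ is a fibre bundle associated with the principal $\C^*$-bundle of $A$. This gives a map $p^*\At(A)\to T_X$ lifting the projection onto $p^*T_B$. Together, the two maps give
$$\theta:p^*(\At(A)\oplus V)\to T_X,$$
which is surjective away from $D_\infty$.

\begin{lemma}\label{lem-construction}
Let $\mathcal K_r$ be the kernel of $\bigwedge^rT_X\to p^*\bigwedge^rT_B$. Then $\theta$ induces a generically surjective map
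$$\textstyle p^*G_r\to\mathcal K_r,\qquad\text{where }G_r=\bigoplus_{i\ge1}\bigwedge^{r-i}\At(A)\otimes\bigwedge^iV.$$
If $A=aH$ with $H$ ample and $a\gg0$, then $\mathcal K_r$ and $\mathcal K_r\otimes p^*\O_B(-rH)$ are generically globally generated.
\end{lemma}

\begin{proof}
The bundle $\mathcal K_r$ is the image of $T_{X/B}\otimes\bigwedge^{r-1}T_X$ in $\bigwedge^rT_X$, which proves the first assertion. For the second, note that $\At(aH)\simeq\At(H)$ for all $a\ne0$, since the extension classes are proportional, and that $\bigwedge^iV$ is a sum of copies of $\O_B(iaH)$. So $G_r$ and $G_r(-rH)$ are globally generated for $a\gg0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-bases} and Corollary \ref{cor-differ}}

\begin{proof}[Proof of Theorem \ref{theo-bases}]
The conditions are necessary by Theorem \ref{theo-structure}. For the converse, we replace $B$ by the birational model in the statement. In the third case, $X=B\times\P^{n-m}$ has nef tangent bundle. In the other two cases, we apply the construction above with $k=n-m$ and $A=aH$, where $H$ is very ample and $a\gg0$.

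If $m<r$, then $\bigwedge^rT_X=\mathcal K_r$ is generically globally generated, hence pseudoeffective. If $m=r$, then $\bigwedge^rT_X$ is an extension of the numerically trivial line bundle $p^*\O_B(-K_B)$ by $\mathcal K_r$, hence almost nef.

Finally, let $0<m<r$, and take for $B$ an abelian variety. Let $\pi:X'\to X$ be the blow-up of a point $x$, with exceptional divisor $E$, and choose the divisor $H$ through $b=p(x)$. We have $\pi^*T_X(-E)\subset T_{X'}$ and $\pi^*p^*H\ge E$. So
$$\textstyle\pi^*\left(\bigwedge^rT_X\otimes p^*\O_B(-rH)\right)\subset\bigwedge^rT_{X'},$$
and $\bigwedge^rT_{X'}$ is generically globally generated by Lemma \ref{lem-construction}.

Suppose that the rational quotient of $X'$ is represented by a smooth morphism $f:X'\to Y$. As $B$ contains no rational curve, we have $p\circ\pi=h\circ f$ for a birational morphism $h:Y\to B$. The irreducible components of $h^{-1}(b)$ correspond to those of $(p\circ\pi)^{-1}(b)$. There are two of them, namely $E$ and the strict transform of $p^{-1}(b)$. The latter has dimension $n-m$, so it corresponds to an isolated point of $h^{-1}(b)$. This is impossible, since $h^{-1}(b)$ is connected.
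\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-differ}]
Apply Theorem \ref{theo-bases} with $r=m=n-1$ to a smooth hypersurface $B\subset\P^n$ of degree $n+1$. The resulting $\P^1$-bundle $X$ is simply connected, and not rationally connected. By Theorem \ref{theo-known}, $T_X$ is not pseudoeffective. By Theorem \ref{theo-n-1}, neither is $\bigwedge^{n-1}T_X$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-notbig}}

Let $S$ be the blow-up of $\P^2$ at the nine base points of a general pencil of cubics. Let $g:S\to\P^1$ be the elliptic fibration and $F$ the class of a fibre, so that $-K_S=F$. There are twelve singular fibres, each with a single node.

\begin{lemma}\label{lem-elliptic}
Let $A=\O_S(aF)$ with $a\ne0$.
\begin{enumerate}
\item There is a locally free subsheaf $\At'\subset\At(A)$ of full rank such that $\At'(11F)$ is nef.
\item There is a map $\O_S^{\oplus2}\to\bigwedge^2\At(A)$ whose composition with the projection to $\bigwedge^2T_S$ is non-zero.
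\end{enumerate}
\end{lemma}

\begin{proof}
The cokernel of $dg:T_S\to g^*T_{\P^1}$ is the structure sheaf of the reduced set $Z$ of nodes. So its kernel $\mathcal T$ is isomorphic to $\O_S(-K_S-2F)=\O_S(-F)$.

The bundle $\At(\O_{\P^1}(a))$ is the non-split extension of $\O_{\P^1}(2)$ by $\O_{\P^1}$, that is $\O_{\P^1}(1)^{\oplus2}$. The bundle $\At(A)$ is the fibre product of $T_S$ and $g^*\At(\O_{\P^1}(a))$ over $g^*T_{\P^1}$. We thus have an exact sequence
$$0\to\mathcal T\to\At(A)\xrightarrow{u}\O_S(F)^{\oplus2}\to\O_Z\to0.$$

Let $\Delta\sim12F$ be the sum of the singular fibres. The image of $u$ contains $\O_S(F-\Delta)^{\oplus2}$; let $\At'$ be the preimage of this subsheaf. Then $\At'(11F)$ is an extension of $\O_S^{\oplus2}$ by $\O_S(10F)$, so it is nef.

On $S\setminus Z$, the rule $t\otimes u(w)\mapsto t\wedge w$ defines a map
$$\textstyle\O_S^{\oplus2}\simeq\mathcal T\otimes\O_S(F)^{\oplus2}\to\bigwedge^2\At(A),$$
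which extends across the finite set $Z$. If $t\ne0$ and the image of $w$ in $T_S$ is not tangent to the fibre of $g$, then $t\wedge w$ has non-zero image in $\bigwedge^2T_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-notbig}]
Apply the construction of Section \ref{sec-construction} with $B=S$, $k=n-2$, and $A=\O_S(aF)$ for some $a\ge11$. The variety $X$ is rational. By Lemma \ref{lem-elliptic}, the bundle
$$\textstyle G=\O_S^{\oplus2}\oplus(\At'\otimes V)\oplus\bigwedge^2V$$
is nef, and $\theta$ induces a map $p^*G\to\bigwedge^2T_X$. At a general point, the last two summands generate $\mathcal K_2$ by Lemma \ref{lem-construction}, and the first one generates the quotient $p^*\bigwedge^2T_S$. So $\bigwedge^2T_X$ is pseudoeffective by Lemma \ref{lem-standard}. The higher exterior powers are pseudoeffective by Lemma \ref{lem-higher}.

On the other hand, we have
$$-K_X=(ka+1)\,p^*F+(k+1)D_\infty.$$
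The bundle $V$ is trivial on every smooth fibre $F_t$ of $g$. The constant sections of $V|_{F_t}$ are complete curves in $X$ that are disjoint from $D_\infty$ and have degree zero against $p^*F$. So $-K_X$ has degree zero on them. As $t$ varies, these curves cover a dense open subset of $X$, so $-K_X$ is not big.
\end{proof}

\begin{remark}
The same varieties show that the hypothesis of Question 2 for $r=1$ cannot be relaxed by an arbitrarily small multiple of $-K_X$. Indeed, the nef bundle $p^*((\At'\oplus V)(11F))$ maps generically onto $T_X(11p^*F)$. Hence, given any $j\ge1$, the bundle $S^jT_X\otimes\O_X(-K_X)$ is pseudoeffective as soon as $ka+1\ge11j$, while $-K_X$ is not big.
\end{remark}

\end{document}
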